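\documentclass[preprint]{imsart}
\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage[numbers]{natbib}

\startlocaldefs
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{Fleming--Viot diffusions for Pitman--Yor and Gibbs-type random measures via independent fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Fleming--Viot diffusions for Gibbs-type measures}

\begin{abstract}
Feng and Sun left open in 2010 whether the Fleming--Viot form is closable with respect to the Pitman--Yor process. They later settled the case of index $\alpha=1/2$ and countably many types. We prove closability, and obtain a reversible diffusion, for every $\alpha\in(0,1)$, every base measure and every stable Poisson--Kingman law of the masses. The proof applies an observation of Ho, James and Lau: a fragmentation that is independent in the stable case remains so after conditioning on the local time. In the Pitman--Yor case with diffuse base measure we then solve the model. The nonzero eigenvalues are $d(d+\theta-1)/2$ with fractional degrees $d=n+k\alpha$, and the transition function is given by a formula of Ethier--Griffiths type with fractional sample sizes. For every base measure of infinite support the spectral gap is exactly $(1+\alpha)(\theta+\alpha)/2$. A logarithmic Sobolev inequality holds if and only if the support is finite. We also obtain a uniform spectral gap for generalized gamma models.
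\end{abstract}
\end{frontmatter}

\section{Introduction}
The Pitman--Yor process, or two-parameter Dirichlet process, is the best known of the random probability measures whose samples generate Gibbs partitions~\cite{GP,Pit03,PY97}. Its one-parameter case, the Dirichlet process, is the reversible law of the Fleming--Viot diffusion with parent-independent mutation. For that diffusion the Dirichlet form~\cite{ORS}, the transition function~\cite{EG} and the functional inequalities~\cite{Stannat} have long been known. This paper supplies the corresponding theory for a stable index $\alpha\in(0,1)$.

Let $S$ be a Polish space, $\mathcal{M}_1(S)$ its probability measures with the weak topology, and $\nu\in\mathcal{M}_1(S)$. Put $c_\alpha=\alpha/\Gamma(1-\alpha)$. Let $(J_i,X_i)$, with $J_1>J_2>\cdots$, be the points of a Poisson process of intensity $c_\alpha s^{-1-\alpha}ds\,\nu(dx)$, and set
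$$
\xi=\sum_i J_i\delta_{X_i},\qquad T=\xi(S),\qquad P_i=J_i/T,\qquad \mu=\sum_iP_i\delta_{X_i}.
$$
Then $T$ has the positive stable density $f_\alpha$. It can be recovered from the normalized masses through the local time, or $\alpha$-diversity,
\begin{equation}
L:=T^{-\alpha}=\Gamma(1-\alpha)\lim_{\epsilon\to0}\epsilon^{\alpha}\,|\{i:P_i\ge\epsilon\}|\quad\text{a.s.}
\label{localtime}
\end{equation}

\subsection{Stable Poisson--Kingman random measures}
The conditional law $\PD(\alpha|t)$ of $(P_i)$ given $T=t$ is defined for every $t>0$ by the following recursion~\cite{PPY,Pit03}. A size-biased pick from $(tP_i)$ has density
\begin{equation}
\frac{c_\alpha s^{-\alpha}f_\alpha(t-s)}{tf_\alpha(t)},\qquad 0<s<t,
\label{sb}
\end{equation}
and, given that the pick equals $s$, the other masses, renormalized, have law $\PD(\alpha|t-s)$.

For a probability measure $\rho$ on $(0,\infty)$, let $\Pi_\rho$ be the law of $\mu$ when $(P_i)\sim\int\PD(\alpha|t)\rho(dt)$ and the $X_i$ are iid with law $\nu$, independent of the masses. If $\rho(dt)=h(t)f_\alpha(t)dt$, this is the law of $\xi/T$ after reweighting by $h(T)$. The choice $h(t)\propto t^{-\theta}$, $\theta>-\alpha$, gives $\PD(\alpha,\theta)$ masses and the Pitman--Yor law $\Pi_{\alpha,\theta}$. Under this law, removing a size-biased atom gives~\cite{PPY,PY97}
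\begin{equation}
\mu=\tilde P\delta_Y+(1-\tilde P)\mu',
\label{stick}
\end{equation}
where $\tilde P\sim\mathrm{Beta}(1-\alpha,\theta+\alpha)$, $Y\sim\nu$ and $\mu'\sim\Pi_{\alpha,\theta+\alpha}$ are independent.

\subsection{The Fleming--Viot form and the problem of Feng and Sun}
A \emph{cylinder function} is $F(\mu)=f(\mu(\varphi_1),\ldots,\mu(\varphi_m))$, with $f\in C^1(\mathbb{R}^m)$ and the $\varphi_j$ bounded and Borel. We call $F$ a \emph{polynomial} when $f$ is one. Put
$$
\nabla F(\mu,x)=\frac{d}{d\epsilon}F\big((1-\epsilon)\mu+\epsilon\delta_x\big)\Big|_{\epsilon=0+},
\qquad
\langle\nabla F,\nabla G\rangle_\mu=\int\nabla F\,\nabla G\,d\mu,
$$
and note that $\int\nabla F(\mu,x)\mu(dx)=0$. The Fleming--Viot form of a law $\Pi$ is
\begin{equation}
\cE(F,G)=\frac12\int\langle\nabla F,\nabla G\rangle_\mu\,\Pi(d\mu),\qquad \cE(F):=\cE(F,F).
\label{form}
\end{equation}
It is \emph{closable} if $F_n\to0$ in $L^2(\Pi)$ and $\cE(F_n-F_m)\to0$ together imply $\cE(F_n)\to0$.

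Feng and Sun~\cite{FS10} proposed (\ref{form}), with $\Pi=\Pi_{\alpha,\theta}$, as the two-parameter Fleming--Viot model, and left its closability open outside special cases. The usual proof exhibits a generator on cylinder functions. That route is blocked here, because the formal drift of $\mu(\varphi)$ contains the divergent series $-\frac\alpha2\sum_i\varphi(X_i)$. In~\cite{FS19} they proved closability for $\alpha=1/2$ and $S=\N$, where the finite-dimensional densities are elementary.

Our starting point is the method by which Ho, James and Lau~\cite{HJL} extend Pitman's coagulation--fragmentation duality~\cite{Pit99} to all stable Poisson--Kingman laws. The weight $h$ depends only on a local time that is determined by the coarse partition. Reweighting therefore changes the coagulation, but leaves the fragmentation independent. We apply this to the splitting of one mass into two, since (\ref{form}) only measures transfers of mass within pairs of atoms. Section~\ref{sec:close} deduces closability for every $\alpha$, $\nu$ and $\rho$.

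Sections~\ref{sec:spec} and~\ref{sec:trans} give the spectrum and the transition function in the Pitman--Yor case. The point there is to attach types to the powers $P_i^{n+\alpha}$ instead of $P_i^n$. Section~\ref{sec:ineq} proves the inequality
\begin{equation}
\Var(F)\le\frac{1}{(1+\alpha)(\theta+\alpha)}\,\E\|\nabla F\|_\mu^2\qquad\text{under }\Pi_{\alpha,\theta},
\label{poincare}
\end{equation}
shows that it is sharp, and decides when a logarithmic Sobolev inequality holds. At $\alpha=0$ these statements become the theorem of Stannat~\cite{Stannat}. Section~\ref{sec:gg} treats generalized gamma and other mixing laws.

Much more was known for the ranked masses alone. Their diffusion is due to Petrov~\cite{Petrov}; see~\cite{FSWX,GRSZ} for its transition density, functional inequalities and dual. For the model with types, Zhang~\cite{Zhang} studies super Poincar\'e inequalities in the setting of~\cite{FS19}. Forman, Rizzolo, Shi and Winkel~\cite{FRSW} give a pathwise construction of a measure-valued diffusion with stationary law $\Pi_{\alpha,\theta}$, for $\theta\ge0$, which does not go through (\ref{form}). We expect it to agree with ours up to a constant time change, but do not prove this. The recent preprint~\cite{FS26} also concerns dynamics for the Pitman--Yor process. We have not seen its full text and cannot exclude some overlap.

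\section{Closability via independent binary fragmentation}\label{sec:close}
Let $\omega=(\eta,v,x,y)$ consist of a number $v\in(0,1)$, a measure $\eta$ on $S$ of mass $1-v$, and two points of $S$. It represents a state in which two atoms have been coagulated into a mass $v$. Splitting that mass in proportions $u$ and $1-u$ gives
$$
\mu_u=\eta+v\big(u\delta_x+(1-u)\delta_y\big).
$$
The next result says that, whatever the mixing law, the splitting proportion is $\mathrm{Beta}(1-\alpha,1-\alpha)$ and independent of $\omega$. Write $b(u)=(u(1-u))^{-\alpha}$.

\begin{prop}\label{pair}
For each $\rho$ there is a finite measure $Q_\rho$ such that, under $\Pi_\rho$ and for all measurable $\Psi\ge0$,
$$
\E\sum_{i\ne j}P_iP_j\Psi(\mu,X_i,X_j)=\int Q_\rho(d\omega)\int_0^1\Psi(\mu_u,x,y)\,b(u)du .
$$
\end{prop}

\begin{proof}
First let $\rho=\delta_t$. By two applications of (\ref{sb}), under the weights $P_iP_j$ the pair $(s,s')=(tP_i,tP_j)$ has the measure
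$$
\frac{c_\alpha^2(ss')^{-\alpha}f_\alpha(t-s-s')}{t^2f_\alpha(t)}\,ds\,ds'.
$$
Given this pair, the other masses, renormalized, have law $\PD(\alpha|t-s-s')$. The substitution $s=tvu$, $s'=tv(1-u)$ turns the display into
$$
c_\alpha^2t^{-2\alpha}v^{1-2\alpha}\frac{f_\alpha(t(1-v))}{f_\alpha(t)}\,dv\times b(u)du ,
$$
and the conditional law of $(\eta,x,y)$ depends only on $(t,v)$. This defines $Q_{\delta_t}$. Since $b$ does not depend on $t$, we may take $Q_\rho=\int Q_{\delta_t}\rho(dt)$. The choice $\Psi=1$ shows that $Q_\rho$ is finite.
\end{proof}

\begin{thm}\label{closable}
Let $\alpha\in(0,1)$, $\nu\in\mathcal{M}_1(S)$ and $\rho$ be arbitrary, and let $\Pi=\Pi_\rho$.
\begin{enumerate}
\item[(i)] The form (\ref{form}) is well defined on $\Pi$-classes of cylinder functions and is closable in $L^2(\Pi)$.
\item[(ii)] Its closure $(\cE,D(\cE))$ is the Dirichlet form of a conservative $\Pi$-reversible diffusion on $\mathcal{M}_1(S)$, defined from quasi-every starting point.
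\end{enumerate}
In particular, both statements hold for $\Pi_{\alpha,\theta}$, for all $\theta>-\alpha$.
\end{thm}

\begin{proof}
For a cylinder function $F$ put $F^\omega(u)=F(\mu_u)$. Then
$$
\partial_uF^\omega=v\big(\nabla F(\mu_u,x)-\nabla F(\mu_u,y)\big),
$$
while, because $\nabla F$ is centered,
$$
\|\nabla F\|_\mu^2=\frac12\sum_{i\ne j}P_iP_j\big(\nabla F(\mu,X_i)-\nabla F(\mu,X_j)\big)^2 .
$$
Proposition~\ref{pair} therefore gives
\begin{equation}
\iint(F^\omega)^2\,b\,du\,dQ_\rho\le\Pi(F^2),\qquad
\cE(F)=\frac14\iint\big(v^{-1}\partial_uF^\omega\big)^2\,b\,du\,dQ_\rho .
\label{fibre}
\end{equation}

Let $F_n\to0$ in $L^2(\Pi)$ with $\cE(F_n-F_m)\to0$. By (\ref{fibre}), in $L^2(Q_\rho\otimes b\,du)$ we have $F_n^\omega\to0$ and $v^{-1}\partial_uF_n^\omega\to G$ for some $G$. Since $b\ge1$, along a subsequence both limits hold in $L^2(0,1)$ for $Q_\rho$-almost every $\omega$. Weak differentiation is a closed operator on $L^2(0,1)$. Hence $G=0$ and $\cE(F_n)\to0$. Taking a constant sequence shows that $\cE(F)=0$ whenever $F=0$ a.s. This proves (i).

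Statement (ii) follows from (i) by standard arguments, given in the Appendix.
\end{proof}

\begin{rem}
Deducing closability from one-dimensional sections is the technique of Albeverio and R\"ockner~\cite{AR}. What makes it apply to every $\rho$, including point masses, is that the local time (\ref{localtime}) is constant along $u\mapsto\mu_u$.
\end{rem}

\section{The spectrum in the Pitman--Yor case}\label{sec:spec}
In this section and the next, $\Pi=\Pi_{\alpha,\theta}$ and $\nu$ is diffuse, so that the pairs $(P_i,X_i)$ are functions of $\mu$. Let $\cA$ be the self-adjoint generator of $(\cE,D(\cE))$, and put
$$
\lambda(d)=\tfrac12d(d+\theta-1).
$$

\subsection{Monomials of fractional degree}
Let $\N=\{1,2,\ldots\}$. A \emph{list of order $k$} is a sequence $s=(s_1,\ldots,s_r)$, $r\ge k\ge0$, with
$$
s_1,\ldots,s_k\in\alpha+\N,\qquad s_{k+1},\ldots,s_r\in\N .
$$
Its degree is $|s|=\sum_js_j$. It is \emph{reduced} if no entry equals $1$. Let $\mathcal{H}_k$ be the linear span of the products $\varphi_1\otimes\cdots\otimes\varphi_k$ of bounded Borel functions with $\nu(\varphi_j)=0$, and let $\mathcal{H}_0=\mathbb{R}$. For $\Phi\in\mathcal{H}_k$ define the bounded function
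$$
[s;\Phi](\mu)=\sum_{i_1,\ldots,i_r\ \mathrm{distinct}}P_{i_1}^{s_1}\cdots P_{i_r}^{s_r}\,\Phi(X_{i_1},\ldots,X_{i_k}).
$$
The empty list gives the constant $\Phi$. Write $e_j$ for the $j$th unit vector. Since $\sum_iP_i=1$,
\begin{equation}
[s;\Phi]=\sum_{j=1}^r[s+e_j;\Phi]+[(s,1);\Phi].
\label{raise}
\end{equation}
Set
$$
\beta_j(s)=\begin{cases}s_j(s_j-1-\alpha),&s_j>1,\\ \theta+(r-1)\alpha,&s_j=1.\end{cases}
$$
When $s_j=1$, the list $s-e_j$ is obtained by deleting the $j$th entry. When $s_j=1+\alpha$ we have $\beta_j(s)=0$, and the corresponding term below is omitted.

\begin{prop}\label{generator}
Every $[s;\Phi]$ lies in the domain of $\cA$, and
\begin{equation}
\cA[s;\Phi]=\frac12\sum_{j=1}^r\beta_j(s)[s-e_j;\Phi]-\lambda(|s|)[s;\Phi].
\label{gen}
\end{equation}
\end{prop}

\begin{proof}
Write $d=|s|$. In the first two steps $s$ is reduced and nonempty.

\emph{Step 1: $[s;\Phi]\in D(\cE)$.}
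Let $\sigma>1$ and let $\varphi$ be bounded and Borel. Choose refining finite Borel partitions of $S$ that separate points, and functions $\varphi_n$, constant on the cells, that converge uniformly to $\varphi$. Let $A_n(x)$ be the cell containing $x$. Then
$$
q_n(\mu)=\int\mu(A_n(x))^{\sigma-1}\varphi_n(x)\,\mu(dx)
$$
is a cylinder function. Its gradient is $\sigma\mu(A_n(x))^{\sigma-1}\varphi_n(x)$, centered under $\mu$. As $A_n(x)\downarrow\{x\}$, the functions $q_n$ converge to $q=\sum_iP_i^\sigma\varphi(X_i)$, and their gradients at $X_i$ converge to the centered version of $\partial q/\partial P_i$. Both convergences are pointwise and bounded.

By inclusion--exclusion, $[s;\Phi]$ is a polynomial in finitely many such sums $q$. The same polynomial in the approximants converges boundedly, together with its gradient. Hence $[s;\Phi]\in D(\cE)$. For a cylinder function $F$, using $\int\nabla F\,d\mu=0$, we obtain
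\begin{equation}
2\cE([s;\Phi],F)=\E\sum_{\mathrm{distinct}}P_{i_1}^{s_1}\cdots P_{i_r}^{s_r}\,\Phi(X_{i_1},\ldots,X_{i_k})\sum_{j=1}^rs_j\nabla F(\mu,X_{i_j}).
\label{energy}
\end{equation}

\emph{Step 2: integration by parts.}
Let $\Delta=\{p\in(0,1)^r:|p|<1\}$, where $|p|=\sum_jp_j$, and put
$$
w(p)=(1-|p|)^{\theta+r\alpha-1}\prod_jp_j^{-1-\alpha},\qquad
\mu_{p,x}=\sum_jp_j\delta_{x_j}+(1-|p|)\mu',
$$
with $\mu'\sim\Pi_{\alpha,\theta+r\alpha}$. Iterating (\ref{stick}) gives the Palm formula (compare~\cite{Handa})
\begin{equation}
\E\sum_{\mathrm{distinct}}\Psi\big((P_{i_j})_j,(X_{i_j})_j,\mu\big)
=C_r\int_{S^r}\int_\Delta\E\Psi(p,x,\mu_{p,x})\,w(p)\,dp\,\nu^{\otimes r}(dx),
\label{palm}
\end{equation}
for a constant $C_r>0$.

Fix $x$ and $\mu'$. The function $g(p)=F(\mu_{p,x})$ is $C^1$ on $\overline\Delta$, and
$$
\nabla F(\mu_{p,x},x_j)=\partial_jg-\sum_lp_l\partial_lg .
$$
So the integral over $\Delta$ arising from (\ref{energy}) is $\Phi(x)\int_\Delta\sum_jV_j\partial_jg\,dp$, where
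$$
V_j=M(p)(s_j-dp_j),\qquad M(p)=(1-|p|)^{\theta+r\alpha-1}\prod_lp_l^{s_l-1-\alpha}.
$$
Since $\sum_j(s_j-dp_j)=d(1-|p|)$,
\begin{align*}
\operatorname{div}V&=M\Big[\sum_j\frac{s_j(s_j-1-\alpha)}{p_j}-d(d-r-r\alpha)-d(\theta+r\alpha-1)-rd\Big]\\
&=M\Big[\sum_j\frac{\beta_j(s)}{p_j}-2\lambda(d)\Big],
\end{align*}
and this is integrable on $\Delta$.

Apply the divergence theorem on $\Delta\cap\{|p|<1-\epsilon\}$. The flux through $|p|=1-\epsilon$ is $O(\epsilon^{\theta+r\alpha})$, which tends to zero. The flux through $p_j=0$ vanishes if $s_j>1+\alpha$. If $s_j=1+\alpha$, this flux is finite, and it does not depend on $x_j$ because the atom at $x_j$ has no mass on that face. In this case $j\le k$, so the boundary term vanishes on integrating $\Phi$ against $\nu(dx_j)$.

Reading (\ref{palm}) backwards gives $\cE([s;\Phi],F)=-\Pi(FG)$, where $G$ is the right side of (\ref{gen}). By density this extends to all $F\in D(\cE)$, which proves the result for reduced lists.

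\emph{Step 3: entries equal to $1$.}
On formal combinations of lists, identified under permutation of their integer entries, define
$$
Rs=\sum_j(s+e_j)+(s,1),\qquad Ds=\sum_j\beta_j(s)\,(s-e_j).
$$
In $DRs-RDs$ all terms cancel except multiples of $s$. An entry $s_j>1$ contributes
$$
(s_j+1)(s_j-\alpha)-s_j(s_j-1-\alpha)=2s_j-\alpha .
$$
An entry $s_j=1$ contributes $2(1-\alpha)+\alpha=2s_j-\alpha$; the extra $\alpha$ appears because $(s,1)$ has length $r+1$. The appended entry contributes $\theta+r\alpha$. Thus
$$
DRs-RDs=(2d+\theta)s=2\big(\lambda(d+1)-\lambda(d)\big)s .
$$
By (\ref{raise}), applying $R$ does not change the function represented. So $\frac12DRs-\lambda(d+1)Rs$ and $\frac12Ds-\lambda(d)s$ represent the same function. It follows that (\ref{gen}) for $s$ and for all the $s+e_j$ implies (\ref{gen}) for $(s,1)$. Induction on the number of entries equal to $1$ completes the proof.
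\end{proof}

\begin{rem}
For $k=0$, formula (\ref{gen}) and the commutation relation of Step 3 are those of Petrov~\cite{Petrov}, up to normalization. The ranked masses of our stationary process therefore have the finite-dimensional laws of his diffusion. The power $p^{1+\alpha}$ is the scale function of the squared Bessel process of dimension $-2\alpha$, which governs single atoms in~\cite{FRSW}.
\end{rem}

\subsection{Eigenvalues}
Let $\cI=\{(n,k):1\le k\le n\}\cup\{(n,0):n\ge2\}$.

\begin{thm}\label{spectrum}
Let $\alpha\in(0,1)$ and $\theta>-\alpha$, and let $\nu$ be diffuse.
\begin{enumerate}
\item[(i)] $L^2(\Pi_{\alpha,\theta})$ has an orthonormal basis of eigenfunctions of $\cA$, and the kernel of $\cA$ consists of the constants.
\item[(ii)] The nonzero eigenvalues of $-\cA$ are exactly the numbers $\lambda(n+k\alpha)$, $(n,k)\in\cI$. Those with $k\ge1$ have infinite multiplicity.
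\item[(iii)] The smallest of them is $(1+\alpha)(\theta+\alpha)/2$. It is attained at $\sum_iP_i^{1+\alpha}\varphi(X_i)$ for every nonzero $\varphi\in\mathcal{H}_1$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\Phi\in\mathcal{H}_k$, let $\mathcal{V}_n(\Phi)$ be the finite-dimensional span of the $[s;\Phi]$ with $|s|\le n+k\alpha$. By (\ref{raise}), reduced lists already span it. It is $\{0\}$ if $n<k$, and it contains only constants if $k=0$ and $n\le1$.

By Proposition~\ref{generator}, $\cA$ preserves each of these spaces, and $\cA+\lambda(n+k\alpha)$ maps $\mathcal{V}_n(\Phi)$ into $\mathcal{V}_{n-1}(\Phi)$. Since $\cA$ is symmetric, it also preserves $\mathcal{V}_n(\Phi)\ominus\mathcal{V}_{n-1}(\Phi)$. It therefore acts there as multiplication by $-\lambda(n+k\alpha)$.

We next show that these spaces are total. Polynomials are dense in $L^2(\Pi)$. Expand a product $\mu(\varphi_1)\cdots\mu(\varphi_m)$ over the atoms, group equal indices, and subtract $\nu$-means. The result is a linear combination of sums
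$$
\sum_{\mathrm{distinct}}\prod_jP_{i_j}^{n_j}\psi_j(X_{i_j}),\qquad n_j\in\N,
$$
in which each $\psi_j$ is either centered or equal to $1$. For each centered factor, choose a polynomial $\pi_N$ within $1/N$ of $\min(p^{n_j-1-\alpha},N)$ on $[0,1]$, and replace $p^{n_j}$ by $p^{1+\alpha}\pi_N(p)$. The new sum lies in some $\mathcal{V}_n(\Phi)$. Moreover $|p^\alpha\pi_N(p)|\le2$, and $p^\alpha\pi_N(p)\to p^{n_j-1}$ on $(0,1]$. As $\sum_iP_i=1$, dominated convergence shows that the new sums converge to the original one in $L^2(\Pi)$.

The function $\lambda$ is positive and increasing on $[1+\alpha,\infty)$. This gives (i) and (iii), and shows that there are no eigenvalues other than those listed.

It remains to show that each listed value occurs. Fix $(n,k)\in\cI$. Take $\Phi=\varphi^{\otimes k}$, with $\varphi\in\mathcal{H}_1$ and $\nu(\varphi^2)=1$. For reduced $s$,
$$
\E\Big[[s;\Phi]\prod_{i\le k}\varphi(X_i)\,\Big|\,(P_i)\Big]
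=\sum_{\substack{i_1,\ldots,i_r\ \mathrm{distinct}\\ \{i_1,\ldots,i_k\}=\{1,\ldots,k\}}}P_{i_1}^{s_1}\cdots P_{i_r}^{s_r}.
$$
All exponents exceed $1$, so the right side is continuous on the compact simplex $\{p_1\ge p_2\ge\cdots\ge0,\ \sum_ip_i\le1\}$. The law $\PD(\alpha,\theta)$ has full support there. Indeed, finite sequences of sum one are dense, and by (\ref{palm}) their neighborhoods have positive probability. Hence any almost sure linear relation among these sums holds on the whole simplex.

Evaluate them at the point whose first $\max(k,1)$ coordinates equal $p$ and whose other coordinates vanish. Each sum becomes a constant times $p^{|s|}$, and the constant is positive if $r=\max(k,1)$. There is a reduced list of this length with degree $n+k\alpha$. Consequently $\mathcal{V}_n(\Phi)\ne\mathcal{V}_{n-1}(\Phi)$.

Finally, let $k\ge1$. Conditioning on the masses shows that orthogonal functions $\varphi$ give orthogonal spaces $\mathcal{V}_n(\varphi^{\otimes k})$. So the multiplicity is infinite.
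\end{proof}

\section{The transition function via fractional samples}\label{sec:trans}
For $\alpha=0$, Ethier and Griffiths~\cite{EG} showed that the state at a later time is drawn from a posterior law, given a sample of random size from the initial state. We follow their use of a death process. The difference is that each type retained from the initial state now adds $\alpha$ to the sample size.

Let $s$ be a list of order $k$ and length $r$. Take independent variables
$$
(W_1,\ldots,W_r,W_0)\sim\mathrm{Dirichlet}(s_1-\alpha,\ldots,s_r-\alpha,\theta+r\alpha),
$$
$Y_j\sim\nu$ and $\mu'\sim\Pi_{\alpha,\theta+r\alpha}$. For a polynomial $F$ define
$$
H_sF(x_1,\ldots,x_k)=\int\E F\Big(\sum_{j\le k}W_j\delta_{y_j}+\sum_{j>k}W_j\delta_{Y_j}+W_0\mu'\Big)\prod_{j\le k}(\delta_{x_j}-\nu)(dy_j).
$$
When $F$ is expanded, only the terms that involve all of $y_1,\ldots,y_k$ survive the centering. Thus $H_sF\in\mathcal{H}_k$, it vanishes for $k>\deg F$, and
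\begin{equation}
|H_sF|\le C_F\,\E[W_1\cdots W_k].
\label{Hbound}
\end{equation}
Summing over the lists of order $k$, put
$$
U_{n,k}F=\sum_{|s|=n+k\alpha}c(s)\,[s;H_sF],\qquad
c(s)=\frac{\Gamma(|s|+1)}{k!\,(r-k)!\prod_j\Gamma(s_j+1)} .
$$
For real $N\ge1+\alpha$ and iid standard exponential variables $E_j$, let
$$
d_N(\tau)=\mathbb{P}\Big(\sum_{j\ge1}\frac{E_j}{\lambda(N+j)}\le\tau<\sum_{j\ge0}\frac{E_j}{\lambda(N+j)}\Big).
$$
This is the probability that a death process on $N+\mathbb{Z}$, with rates $\lambda$ and started from infinity, is at $N$ at time $\tau$.

\begin{thm}\label{transition}
In the setting of Theorem~\ref{spectrum}, let $F$ be a polynomial with $\Pi(F)=0$. Then for $\tau>0$,
\begin{equation}
e^{\tau\cA}F=\sum_{(n,k)\in\cI}d_{n+k\alpha}(\tau)\,U_{n,k}F\qquad\Pi\text{-a.s.}
\label{EG}
\end{equation}
Only the terms with $k\le\deg F$ contribute, and the series converges uniformly.
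\end{thm}

\begin{proof}
Fix $k\le\deg F$.

\emph{Step 1: a recursion in $n$.}
Insert $1=W_0+\cdots+W_r$ in the definition of $H_sF$. Weighting by $W_j$ raises the corresponding Dirichlet parameter by one. For $j=0$, also split $\mu'$ by (\ref{stick}), whose two beta parameters then sum to the raised parameter $\theta+r\alpha+1$. This gives
\begin{equation}
(|s|+\theta)H_sF=\sum_j(s_j-\alpha)H_{s+e_j}F+(\theta+r\alpha)H_{(s,1)}F .
\label{urn}
\end{equation}

Let $N=n+k\alpha$. Apply (\ref{gen}) to $U_{n,k}F$, and collect the terms carrying a given list $s$ of degree $N-1$ and length $r$. The list $s+e_j$ contributes $[s;H_{s+e_j}F]$ with coefficient
$$
\tfrac12c(s+e_j)(s_j+1)(s_j-\alpha)=\tfrac12Nc(s)(s_j-\alpha).
$$
The $r-k+1$ ways of inserting an entry $1$ together contribute $[s;H_{(s,1)}F]$ with coefficient $\frac12Nc(s)(\theta+r\alpha)$. By (\ref{urn}),
\begin{equation}
\cA U_{n,k}F=\lambda(n+k\alpha)\big(U_{n-1,k}F-U_{n,k}F\big),\qquad(n,k)\in\cI .
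\label{death}
\end{equation}
Here $U_{k-1,k}F=0$ for $k\ge1$, and $U_{1,0}F=\Pi(F)=0$ by (\ref{stick}). Solving this finite triangular system gives
\begin{equation}
e^{\tau\cA}U_{n,k}F=\sum_{l\le n:\,(l,k)\in\cI}p_{n,l}(\tau)\,U_{l,k}F,
\label{finite}
\end{equation}
where $p_{n,l}$ is the transition function of the chain that jumps from $l$ to $l-1$ at rate $\lambda(l+k\alpha)$ and is killed on leaving $\cI$.

\emph{Step 2: the limit of $U_{n,k}F$.}
Fix $\mu$. Let $m_i$ count the occurrences of $i$ among the first $n$ terms of an iid sequence with law $(P_i)$. Each assignment of exponents to atoms occurs $k!(r-k)!$ times in $U_{n,k}F$. Hence
$$
U_{n,k}F(\mu)=\sum_{I\subset\N,\,|I|=k}\E[Z_IH_I],
$$
where the expectation is over the counts and
$$
Z_I=\frac{\Gamma(n+k\alpha+1)}{n!}\prod_{i\in I}\frac{P_i^\alpha\,m_i!}{\Gamma(m_i+\alpha+1)}\mathbb{I}_{\{m_i\ge1\}}.
$$
Here $H_I=H_sF((X_i)_{i\in I})$, where $s$ consists of the $m_i+\alpha$, $i\in I$, followed by the nonzero $m_i$, $i\notin I$.

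Log-convexity of $\Gamma$ gives $m!/\Gamma(m+\alpha+1)\le m^{-\alpha}$. From (\ref{Hbound}) we get $|H_I|\le C_F\prod_{i\in I}(m_i/n)$. So, with $C$ independent of $n$, $I$ and $\mu$,
\begin{equation}
|Z_IH_I|\le C\prod_{i\in I}P_i^\alpha(m_i/n)^{1-\alpha},\qquad
\E|Z_IH_I|\le C\prod_{i\in I}P_i .
\label{dom}
\end{equation}
The second bound uses Jensen's inequality and $\E\prod_{i\in I}(m_i/n)\le\prod_{i\in I}P_i$. In particular $|U_{n,k}F|\le C$.

As $n\to\infty$ we have $m_i/n\to P_i$ for all $i$ almost surely, so $Z_I\to1$. The Dirichlet weight attached to atom $i$ tends to $P_i$ in probability. Since $\sum_iP_i=1$, the weights converge in $\ell^1$. A polynomial is Lipschitz in total variation, and therefore
$$
H_I\to F_I(\mu):=\int F\Big(\sum_iP_i\delta_{y_i}\Big)\prod_{i\in I}(\delta_{X_i}-\nu)(dy_i)\prod_{i\notin I}\nu(dy_i).
$$
By (\ref{dom}), $U_{n,k}F\to F_k:=\sum_{|I|=k}F_I$ pointwise and boundedly, hence in $L^2(\Pi)$. Writing $\delta_{X_i}=\nu+(\delta_{X_i}-\nu)$ in each term of the absolutely convergent expansion of $F$ over the atoms shows that $F=\sum_kF_k$.

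\emph{Step 3: conclusion.}
Construct the chains in (\ref{finite}) from the same holding times for all $n$. These times have a finite sum, so almost surely the state at time $\tau$ is eventually constant in $n$. Thus
$$
\sum_l|p_{n,l}(\tau)-d_{l+k\alpha}(\tau)|\to0 .
$$
Let $n\to\infty$ in (\ref{finite}) and sum over $k$ to obtain (\ref{EG}). Uniform convergence follows from $|U_{n,k}F|\le C$ and $\sum_nd_{n+k\alpha}(\tau)\le1$.
\end{proof}

\begin{rem}
Polynomials determine laws on $\mathcal{M}_1(S)$, so (\ref{EG}) determines the transition kernel for $\Pi$-almost every initial state. The terms with $k=0$ describe the ranked masses, as in~\cite{FSWX,GRSZ}. For $F(\mu)=\mu(\varphi)$ with $\nu(\varphi)=0$, only $k=1$ contributes, and
$$
U_{n,1}F=\sum_i\varphi(X_i)\sum_{m=1}^n\frac{\Gamma(n+\alpha+1)\,P_i^{m+\alpha}(1-P_i)^{n-m}}{\Gamma(m+\alpha+1)\,(n-m)!}\cdot\frac{m}{n+\alpha+\theta}.
$$
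\end{rem}

\section{Poincar\'e and logarithmic Sobolev inequalities}\label{sec:ineq}
We return to an arbitrary base measure. Write $\Ent(G)=\E[G\log G]-\E G\log\E G$. A logarithmic Sobolev inequality is a bound $\Ent(F^2)\le C\cE(F)$ for all $F\in D(\cE)$, with $C<\infty$.

\begin{thm}\label{inequalities}
Let $\Pi=\Pi_{\alpha,\theta}$, with $\alpha\in(0,1)$, $\theta>-\alpha$ and any $\nu\in\mathcal{M}_1(S)$.
\begin{enumerate}
\item[(i)] $\cE(F)\ge\frac12(1+\alpha)(\theta+\alpha)\Var(F)$ for all $F\in D(\cE)$; that is, (\ref{poincare}) holds.
\item[(ii)] If $\nu$ has infinite support, this constant is optimal and no logarithmic Sobolev inequality holds.
\item[(iii)] If $\nu$ has finite support, a logarithmic Sobolev inequality holds.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices throughout to consider cylinder functions.

(i) Lift $F$ to the type space $S\times[0,1]$, with the diffuse base measure $\nu\otimes\mathrm{Leb}$. This changes neither its variance nor its energy, and Theorem~\ref{spectrum} applies.

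(ii) There are Borel sets $A$ for which $\epsilon=\nu(A)$ is positive and arbitrarily small. For continuous $\chi$ on $[0,1]$, (\ref{stick}) gives, as $\epsilon\to0$,
$$
\E[\mu(A)\chi(\mu(A))]=\epsilon\,\E\chi\big(\tilde P+(1-\tilde P)\mu'(A)\big)=\epsilon\,\E\chi(\tilde P)+o(\epsilon).
$$
Take $F=\mu(A)^{1+\alpha}$, so that $\|\nabla F\|_\mu^2=(1+\alpha)^2\mu(A)^{1+2\alpha}(1-\mu(A))$. Then $\E F$ and $\E[F^2\log F^2]$ are $O(\epsilon)$, while
$$
\E F^2\sim\epsilon\,\E\tilde P^{1+2\alpha},\qquad
2\cE(F)\sim\epsilon(1+\alpha)^2\,\E[\tilde P^{2\alpha}(1-\tilde P)].
$$
The beta integral gives
$$
\frac{\E[\tilde P^{2\alpha}(1-\tilde P)]}{\E\tilde P^{1+2\alpha}}=\frac{\theta+\alpha}{1+\alpha}.
$$
Hence $2\cE(F)/\Var(F)\to(1+\alpha)(\theta+\alpha)$. Also $\Ent(F^2)/\cE(F)$ is of order $\log(1/\epsilon)$, which is unbounded.

(iii) Let the support be $\{1,\ldots,m\}$, where we may assume $m\ge2$, and write $p_i=\mu(\{i\})$. Under the stable law the variables $\xi(\{i\})$ are independent and stable. Their densities have the form $y^{-1-\alpha}a_i(y)$, where $a_i$ is bounded, is bounded away from zero on $[1,\infty)$, and vanishes faster than every power at zero~\cite{Zolotarev}. After reweighting by $T^{-\theta}$, the density of $p$ is proportional to
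$$
\prod_ip_i^{-1-\alpha}\int_0^\infty t^{-1-\theta-m\alpha}\prod_ia_i(tp_i)\,dt\ \asymp\ (\min_ip_i)^{\theta+m\alpha}\prod_ip_i^{-1-\alpha}.
$$
For the lower bound, restrict the integral to $t\ge1/\min_ip_i$. For the upper bound, keep only the factor $a_i$ of the smallest coordinate.

On the sector $p_1<\cdots<p_m$, use the coordinates $z_j=p_j/p_{j+1}$, $j<m$. There $p_m\ge1/m$ and $p_i/p_m=z_i\cdots z_{m-1}$. So the density of $z$ is bounded above and below by multiples of
$$
\prod_{j<m}z_j^{\theta+(m-j)\alpha-1},
$$
which is proportional to a product of beta densities. Moreover $z_j\partial_{z_j}F=\sum_{i\le j}p_i\nabla F(\mu,i)$ and $\sum_{i\le j}p_i\le mz_j$. The Cauchy--Schwarz inequality gives
$$
z_j(\partial_{z_j}F)^2\le m\|\nabla F\|_\mu^2 .
$$

Every beta law satisfies a logarithmic Sobolev inequality for the energy density $z(1-z)g'(z)^2$~\cite{Stannat}. Such inequalities are stable under products and under bounded changes of density~\cite[Chapter 5]{BGL}. So one holds, with energy density $\|\nabla F\|^2_\mu$, for $\Pi$ conditioned on any one of the $m!$ sectors. Let $\kappa>0$ be the least probability of a sector. Decomposing the entropy over the sectors gives
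$$
\Ent(F^2)\le C\cE(F)+\log(1/\kappa)\,\E F^2 .
$$
Apply this to $F-\E F$, and use Rothaus's inequality~\cite[Section 5.1]{BGL}
$$
\Ent(F^2)\le\Ent\big((F-\E F)^2\big)+2\Var(F).
$$
Part (i) bounds the variance terms and finishes the proof.
\end{proof}

\section{Generalized gamma models and general mixing densities}\label{sec:gg}
We now work with the unnormalized measure $\xi$. A Poisson process $\mathcal{N}$ of intensity $\Lambda$ satisfies, for bounded functionals $G$,
\begin{equation}
\Var G(\mathcal{N})\le\E\int\big(G(\mathcal{N}+\delta_z)-G(\mathcal{N})\big)^2\Lambda(dz).
\label{poisson}
\end{equation}
For this inequality and for the Mecke formula see~\cite{LP}. Given $F$, $\xi$ and $x$, put
$$
\mu^{s}=\frac{\xi+s\delta_x}{T+s},\qquad G_F(s)=F(\mu^s)-F(\mu^0).
$$
If $F$ is a cylinder function, then $G_F'(s)=\nabla F(\mu^s,x)/(T+s)$.

The first result covers the normalized generalized gamma processes, and in particular the normalized inverse Gaussian process.

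\begin{prop}
Let $\rho(dt)\propto e^{-\zeta t}f_\alpha(t)dt$, with $\zeta\ge0$. Then $\cE(F)\ge\frac{\alpha^2}{8}\Var(F)$ for all $F\in D(\cE)$, whatever $\zeta$ and $\nu$.
\end{prop}

\begin{proof}
After reweighting, the points $(J_i,X_i)$ are Poisson with intensity $w(s)ds\,\nu(dx)$, where $w(s)=c_\alpha s^{-1-\alpha}e^{-\zeta s}$. Note that $\int_s^\infty w\le sw(s)/\alpha$.

For a cylinder function $F$, the function $G_F$ is bounded and is $O(s)$ at zero. Integration by parts gives $\int G_F^2w\le\frac2\alpha\int|G_FG_F'|\,sw$. The Cauchy--Schwarz inequality then gives Hardy's inequality
$$
\int G_F^2\,w\,ds\le\frac4{\alpha^2}\int(sG_F')^2\,w\,ds .
$$
By (\ref{poisson}) and the Mecke formula,
$$
\Var(F)\le\frac4{\alpha^2}\,\E\sum_iP_i^2\,\nabla F(\mu,X_i)^2\le\frac8{\alpha^2}\,\cE(F).
$$
The bound extends to $D(\cE)$ by density.
\end{proof}

The proof of Theorem~\ref{closable} used only moves that preserve the local time. The last result shows that the diffusion nevertheless does not preserve it when the mixing density is bounded below on compact sets.

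\begin{prop}
Let $\rho(dt)=h(t)f_\alpha(t)dt$, where $h$ is bounded away from zero on compact subsets of $(0,\infty)$.
\begin{enumerate}
\item[(i)] If $F\in D(\cE)$ and $\cE(F)=0$, then $F$ is constant. Hence the diffusion is ergodic.
\item[(ii)] If $\nu$ is diffuse, no nonconstant function of the local time $L$ belongs to $D(\cE)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take cylinder functions $F_n\to F$ in $L^2(\Pi_\rho)$ with $\cE(F_n)\to0$. With expectation under the stable law, the Mecke formula gives
$$
2\cE(F_n)=c_\alpha\,\E\iint h(T+s)(T+s)s^{-\alpha}G_{F_n}'(s)^2\,ds\,\nu(dx).
$$
The weight is bounded away from zero on each bounded interval of $s$, and $G_{F_n}(0)=0$. So along a subsequence, $G_{F_n}(s)\to0$ for all $s$ and almost every $(\xi,x)$.

Since $h>0$, along a further subsequence $F_n\to F$ almost surely under the stable law. By the Mecke formula, we then also have $F_n(\mu^s)\to F(\mu^s)$ for almost every $(\xi,s,x)$. Hence $G_F=0$ almost everywhere. Applying (\ref{poisson}) to $\arctan F$ shows that $F$ is constant.

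(ii) By the proof of Theorem~\ref{closable}, formula (\ref{fibre}) extends to $D(\cE)$, with $\partial_u$ the weak derivative. A function of $L$ is constant along $u\mapsto\mu_u$. If it lies in $D(\cE)$, it therefore has zero energy, and (i) applies.
\end{proof}

\begin{rem}
We do not determine for which $\rho$ there is a spectral gap. By comparison of densities, there is one whenever $h$ lies between two positive multiples of $t^{-\theta}$, or of $e^{-\zeta t}$.
\end{rem}

\begin{appendix}
\section*{Proof of Theorem~\ref{closable}(ii)}
Embed $S$ homeomorphically as a Borel subset of a compact metric space $\bar S$. This does not change the form. Let $K$ be the support of $\Pi$ in the compact space $\mathcal{M}_1(\bar S)$. By the chain rule, the closure is a Dirichlet form. It is conservative because $\cE(1)=0$.

Polynomials in the $\mu(\varphi)$, $\varphi\in C(\bar S)$, are dense in $C(K)$ by the Stone--Weierstrass theorem. They are also dense in $D(\cE)$. To see this, approximate $f$ by polynomials in the $C^1$ norm on a cube. Then approximate each $\varphi_j$ in $L^2(\nu)$ by uniformly bounded continuous functions, and use $\E\mu(\psi^2)=\nu(\psi^2)$. Thus the form is regular on $K$.

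Suppose that $F,G\in D(\cE)$ have disjoint compact supports. Choose a continuous polynomial $q$ with $q\le0$ on the first support and $q\ge1$ on the second. Choose smooth functions $\chi_1,\chi_2$ with disjoint supports, equal to $1$ on $(-\infty,0]$ and on $[1,\infty)$ respectively. If cylinder functions $F_n,G_n$ converge to $F,G$ in the form norm, then so do $\chi_1(q)F_n$ and $\chi_2(q)G_n$. The product of the gradients of these two functions vanishes. Hence $\cE(F,G)=0$, and the form is local. A regular local Dirichlet form is associated with a symmetric diffusion~\cite[Section 7.2]{FOT}.

It remains to show that this diffusion stays in $\mathcal{M}_1(S)$. Take compact sets $C_n\subset S$ with $\nu(\bar S\setminus C_n)\le8^{-n}$. The set $O_n=\{\mu\in K:\mu(\bar S\setminus C_n)>2^{-n}\}$ is open. The test function $2^n\mu(\bar S\setminus C_n)$ shows that its capacity is at most $2^{1-n}$. Since $K\setminus\mathcal{M}_1(S)\subset\limsup_nO_n$, this set has capacity zero. It is therefore never visited from quasi-every starting point~\cite[Section 4.2]{FOT}.\qed
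\end{appendix}

\end{document}
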